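\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Nk}{{\mathcal N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weight systems and Conway's first identity]
{Weight systems and link invariants\\ satisfying Conway's first identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
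\begin{abstract}
We find all the weight systems, and all the invariants of labelled links,
that satisfy Conway's skein relation for strands with equal labels.
It follows that no additional relation on three strands is needed to
characterise the multivariable Conway potential function or its weight system.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{HM} H.~Murakami extracted a weight system $W_n$ from the Conway
potential function $\nabla$ of links with $n$ labels, and proved that five
axioms determine it.
One of them smooths a chord whose ends have equal labels, and three evaluate
circles carrying at most one end point.
The remaining one, on which his recursion rests, relates five diagrams on
three arcs.
He asked whether other coefficients lead to other weight systems.
Since then J.~Archibald \cite{Ar} has given a determinant formula for $W_n$,
and J.~Lieberum \cite{Li}, extending an unpublished argument of A.~Vaintrob,
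has recovered the multivariable Alexander polynomial from the Kontsevich
integral.
\par
The corresponding question for links goes back to the three identities of
J.H.~Conway \cite{Co}.
With some initial data, the first two determine $\nabla$ for two-bridge links
(R.~Hartley \cite{Ha}), and for links with two labels one of which is carried
by a single unknot (M.E.~Kidwell \cite{Ki}).
Y.~Nakanishi \cite{Na} reached three labels by using all three identities.
For an arbitrary number of labels there are the axioms of V.G.~Turaev
\cite{Tu}, one of which is a non-local doubling formula, and those of
J.~Murakami \cite{JM}, which include a seven-term relation on three strands.
B.~Jiang \cite{Ji} replaced this by a six-term relation on three strands and
dispensed with the first identity.
In another direction, J.~Hoste and M.E.~Kidwell \cite{HK} studied skein
invariants with two labels and showed that none of them extends both the
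two-variable Alexander polynomial and the HOMFLY polynomial.
\par
In this paper we assume {\em only} the first identity, which says nothing
about crossings between different labels, and we find all its solutions for
every $n$.
Some solutions are evident: divide the labels into blocks, reverse the
orientation of some labels, and multiply the potential functions of the
sublinks given by the blocks.
We show that every solution is a unique linear combination of these, with
coefficients depending only on the linking numbers (Theorem~\ref{thm:links}).
Our main result is the parallel classification of the weight systems which
satisfy the first of H.~Murakami's five axioms (Theorem~\ref{thm:main}).
\par
As a consequence, $W_n$ is characterised among weight systems by this axiom
and the values of circles with at most two end points
(Corollary~\ref{cor:weight}).
For links, Conway's first two identities determine $\nabla$ up to one constant
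for each set of labels, and the seven-term relation can simply be deleted from
J.~Murakami's axioms (Corollary~\ref{cor:links}).
Here the identities are used as linear equations; in particular we also solve
the first identity for the smoothed link.
In the last section we answer H.~Murakami's question on the coefficients of his
relation, and a question of B.~Jiang.

\section{Preliminaries}
In this section we fix notation and list the known facts that we use.
\par
Links and tangles are oriented and unframed, and their components carry labels
from $\{1,\dots,n\}$.
A link or a chord diagram is {\em full} if every label occurs in it.
For $i<j$ let $\ell_{ij}(L)$ be the linking number of the sublinks labelled
$i$ and $j$.
Put $N=\binom n2$ and $\ell(L)=(\ell_{ij}(L))\in\ZZ^N$, and let $1_{ij}$ be
the standard basis vectors of $\ZZ^N$.
The ends of a tangle point upward, the product $ST$ has $S$ on top of $T$,
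and a trivial braid is denoted by $1$.
We write $\sigma$ for the positive crossing of two strands, $\sigma_a$ for
that of the strands $a$ and $a+1$, and $x_{ij}$ for the full twist $\sigma^2$
on strands labelled $i,j$.
\par
Let $K$ be a field of characteristic zero, and let $q_1,\dots,q_n\in K^\times$
satisfy $q_i^4\ne1$.
Put
\[
  z_i=q_i-q_i^{-1}\ne0,\qquad c_i=q_i+q_i^{-1}\ne0,
\]
so that $c_i^2=z_i^2+4$.
We evaluate the potential function at the $q_i$ in Conway's normalisation;
the variable $t_i$ of \cite{HM} is $q_i^2$.
It vanishes on split links and satisfies Conway's first and second identities
\cite{Co,Ha}:
\begin{align}
  \sigma-\sigma^{-1}&=z_i
  &&\text{(both strands labelled $i$)},\tag{C1}\label{C1}\\
  \sigma^2+\sigma^{-2}&=q_iq_j+q_i^{-1}q_j^{-1}
  &&\text{(labels $i,j$)},\tag{C2}\label{C2}\\
  \sigma^2+\sigma^{-2}&=q_iq_j^{-1}+q_i^{-1}q_j
  &&\text{(labels $i,j$, one strand reversed)}.\tag{C2$'$}\label{C2'}
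\end{align}
As usual these relate the values on links which agree outside the tangles
shown.
Moreover \cite{JM,Ji}:
\begin{itemize}
\item[(M)] adding a positive meridian, with any label, to a component labelled
$i$ multiplies the value by $z_i$;
\item[(O)] the value on the unknot labelled $i$ is $z_i^{-1}$.
\end{itemize}
By \eqref{C2} a negative meridian gives the factor $-z_i$.
\par
A {\em weight system} is a $K$-valued function of chord diagrams on labelled
oriented circles which satisfies the 4-term and the framing independence
relations.
Fix $h_1,\dots,h_n\in K^\times$; the case of \cite{HM} is
$K=\CC(h_1,\dots,h_n)$.
Let $t$ denote two parallel arcs joined by a chord, and $P$ the transposition
of two arcs.
The weight system $W_n$ has the following properties
\cite[(4.1), (4.3), (4.4)]{HM}:
\begin{itemize}
\item[(W1)] $t=h_iP$ if both arcs are labelled $i$;
\item[(W2)] attaching a new circle by one chord to an arc labelled $i$
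multiplies the value by $h_i$;
\item[(W3)] the value on one circle labelled $i$ without chords is $h_i^{-1}$.
\end{itemize}
The other two axioms are the relation on three arcs \cite[(4.2)]{HM}, and the
vanishing on any nonempty diagram to which a circle without chords has been
added \cite[(4.5)]{HM}.
By \cite[Corollary~4.4]{HM}, $t^2$ may be replaced by a scalar in $W_n$.
Closing one of its arcs, we see that $W_n$ also satisfies:
\begin{itemize}
\item[(W4)] attaching a new circle by two chords to adjacent points of an arc
with a different label gives the value $0$.
\end{itemize}
\par
A link invariant is extended to singular links by reading a double point as
$\sigma-\sigma^{-1}$.
Call an invariant with values in $K((\hbar))$ {\em regular} if, for all
$d\ge0$, its values on singular links with $d$ double points lie in
$\hbar^dK[[\hbar]]$.
The coefficients of $\hbar^d$ then form a weight system, its {\em symbol}.
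A product of regular invariants with symbols $W,W'$ is regular, with symbol
$D\mapsto\sum_CW(C)W'(D\setminus C)$, where $C$ runs over the sets of chords
of $D$.
For $q_i=\exp(\hbar h_i/2)$ the invariant $\hbar\nabla$ is regular with symbol
$W_n$ \cite[Lemma~3.2, Definition~4.1]{HM}.
\par
Finally we need two properties of the Kontsevich integral $Z$, normalised so
as to respect the composition of tangles \cite{Ko,BN,LM}.
On a singular link with chord diagram $D$ it equals $D$ plus terms with more
chords.
Its values on three links differing as $\sigma$, $\sigma^{-1}$, $1$ are
obtained by inserting $Pe^{t/2}$, $Pe^{-t/2}$, $1$ into one and the same
series of diagrams.

\section{The first identity and two labels}
In this section we derive relations between strands with different labels from
\eqref{C1}.
\par
Let $\Sk$ be the $K$-vector space spanned by the full links modulo \eqref{C1}.
It is graded by $\ell$, and its dual is the space of invariants of full links
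satisfying \eqref{C1}.
We begin with a standard observation.

\begin{lemma}\label{lem:operator}
Let $\Lambda$ be a $(1,1)$-tangle whose open strand is labelled $i$.
Tying $\Lambda$ into a strand labelled $i$ defines an endomorphism of $\Sk$
which does not depend on the strand.
All these endomorphisms commute.
\end{lemma}
\begin{proof}
Bring two such strands side by side.
By isotopy
$(\sigma-\sigma^{-1})(\Lambda\otimes1)=(1\otimes\Lambda)(\sigma-\sigma^{-1})$,
and $\sigma-\sigma^{-1}=z_i\ne0$.
The rest follows because $\Lambda$ can be tied in away from any given crossing
or any other such tangle.
\end{proof}

Let $\R$ be the commutative algebra generated by these endomorphisms.
An {\em equation} between $\R$-linear combinations of tangles will mean that
it holds in $\Sk$ whenever the tangles are completed to links by a common
exterior in which every label occurs.
Equations may be multiplied by tangles, enlarged by new strands, partially
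closed, and rotated about the vertical axis.
A $(1,1)$-tangle equals an element of $\R$ times $1$, and $\rho\cdot1=0$
implies $\rho=0$.
A tangle containing a split trivial circle is zero, as one sees by applying
\eqref{C1} to a kink.
Switching all crossings has the effect of replacing every $q_i$ by $q_i^{-1}$.
So each equation that we prove has a {\em mirror image}, in which the crossings
are switched and the $z_i$ change sign.
\par
Fix labels $i,j$, possibly equal, and take four strands $0,1,2,3$ labelled
$i,i,j,j$.
Put
\[
  z=z_i,\quad w=z_j,\quad s=\sigma_0,\quad x=\sigma_1^2,\quad r=\sigma_2,
  \quad g=s^{-1}r.
\]
We recall some facts about these braids.
The full twist $\Delta=xrxr$ commutes with $x$ and $r$, and likewise $xsxs$
commutes with $x$ and $s$.
In the braid
\[
  \omega=\sigma_1\sigma_2^2\sigma_1=xrxr^{-1}=\Delta r^{-2}
\]
the strand $1$ goes round the strands $2,3$.
In $s\omega s$ the strand $0$ goes round all the others, so this braid
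commutes with $x$.
Conjugation by $\sigma_1\sigma_0$ takes $x$ to $\sigma_0^2$ and $gxg^{-1}$ to
$\sigma_2^2$.
Hence $x^a$ commutes with $gx^bg^{-1}$, which can be written as
\begin{equation}\label{eq:braid}
  s\,x^a\,s^{-1}r\,x^b\,s=r\,x^b\,sr^{-1}\,x^a\,r.
\end{equation}
Let $\tr_a$ denote the closing of an outermost strand $a$.
Tangles not involving this strand can be taken out of $\tr_a$ on either side.
If $Y$ is a tangle on the strands $1,2,3$, then
\begin{equation}\label{eq:trace}
\begin{gathered}
  \tr_0Y=0,\qquad \tr_0s^{\pm1}=1,\\
  \tr_0(s^{\pm1}Ys^{\mp1})=\tr_1Y,\qquad \tr_0(sYs)=\tr_1Y+zY.
\end{gathered}
\end{equation}
The same rules hold on the right for $\tr_3$ and $r$.
\par
The next lemma is a form of Conway's fraction formula \cite{Co}.
The device of passing a strand round a tangle is familiar from skein modules
of connected sums \cite{GZ}.

\begin{lemma}\label{lem:fraction}
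Let $T$ be a $(2,2)$-tangle whose four ends have the same label; its closed
components may have any labels.
Then $T=\tr(T\sigma)+\tr(T)\sigma^{-1}$, where $\tr$ closes either strand.
\end{lemma}
\begin{proof}
Put $T$ on the strands $1,2$, write $\sigma=\sigma_1$, and add a strand $0$
with the same label $i$.
The tangle $T$ commutes with $s\sigma^2s=1+z(s+s\sigma s)$.
Since $s\sigma s=\sigma s\sigma$, this gives
\[
  s^{-1}Ts+s^{-1}(T\sigma)s\,\sigma=T+\sigma sT.
\]
Applying $\tr_0$ we get $\tr_1T+\tr_1(T\sigma)\sigma=\sigma T$, which is the
formula for the left closure.
Closing $T$ and $T\sigma$ on the right in that formula shows that the right
closures are the same.
\end{proof}

\begin{lemma}\label{lem:meridian}
We have $z\tr_1x=w\tr_2x$.
\end{lemma}
\begin{proof}
Apply $\tr_0\tr_3$ to \eqref{eq:braid} with $a=1$, $b=-1$.
The two sides become
\begin{align*}
  \tr_0(sxs^{-1}x^{-1}s)&=\tr_0(x^{-1}s^{-1}xs^2)=1+z\,x^{-1}\tr_1x,\\
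  \tr_3(rx^{-1}r^{-1}xr)&=\tr_3(r^2xr^{-1}x^{-1})=1+w\,x^{-1}\tr_2x,
\end{align*}
since $s^2=1+zs$ and $r^2=1+wr$.
\end{proof}

Define elements of $\R$ by
\[
  \mu=\mu_{ij}=w^{-1}\tr_1x,\qquad
  \bar\mu=\bar\mu_{ij}=-w^{-1}\tr_1x^{-1},\qquad
  \nu=\nu_{ij}=w^{-1}\tr_1x^2.
\]
The element $\bar\mu$ is the mirror image of $\mu$.
By Lemma~\ref{lem:meridian} we have $\tr_2x=z\mu$, $\mu_{ij}=\mu_{ji}$ and
$\bar\mu_{ij}=\bar\mu_{ji}$.
Also $\mu_{ii}=\bar\mu_{ii}=1$.
\par
Let $\Omega^i$ denote a trivial braid encircled positively by a circle
labelled $i$; subscripts will show the labels of the braid.
Its mirror image $\bar\Omega^i$ has the circle reversed.
We have $\Omega^i_{jj}=\tr_1\omega$, $\tr_3\omega=z\mu x$ and
$\tr_3(\omega r)=x^2$.
So Lemma~\ref{lem:fraction} gives
\begin{equation}\label{eq:loop}
  \Omega^i_{jj}=w(\nu+z\mu^2r^{-1}).
\end{equation}
We can now derive a relation on three strands from \eqref{C1}.

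\begin{proposition}\label{prop:three}
We have
\[
  (r+r^{-1})\,xrx=x^2+rx^2r+z\mu(xr+r^{-1}x)-z\nu r-z^2\mu^2.
\]
\end{proposition}
\begin{proof}
Put $Q=xrx$, $M=xs^{-1}rx$ and $M'=xsr^{-1}x$.
By \eqref{eq:braid} we have $sMs=rM'r$, and so $s^{-1}M's^{-1}=r^{-1}Mr^{-1}$.
By \eqref{C1} we have $M=M'+w\,xsx-zQ$.
Substitute this in $rM'r=sMs$, and expand $sM's$ by $s=s^{-1}+z$:
\[
  rM'r=r^{-1}Mr^{-1}+z(M's^{-1}+s^{-1}M')+z^2M'+w\,sxsxs-z\,sQs.
\]
Now apply $\tr_0$.
From \eqref{eq:trace} and $sxsxs=xsx(1+z^2+zs^{-1})$ we get
\begin{gather*}
  \tr_0M=Q,\qquad \tr_0M'=Q-wx^2,\qquad \tr_0(sQs)=\tr_1Q+zQ,\\
  \tr_0(M's^{-1}+s^{-1}M')=w\mu(xr^{-1}+r^{-1}x),\\
  \tr_0(sxsxs)=(1+z^2)x^2+zw\mu x.
\end{gather*}
The terms containing $z^2$ cancel, and there remains
\[
  rQr-r^{-1}Qr^{-1}=w(x^2+rx^2r)+zw\mu(xr+r^{-1}x)-z\tr_1Q.
\]
Since $Q$ commutes with $r$, the left hand side is $w(r+r^{-1})Q$.
Finally $\tr_1Q=w(\nu r+z\mu^2)$ by \eqref{eq:loop}, and we divide by $w$.
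\end{proof}

\begin{lemma}\label{lem:idempotent}
The element $E_{ij}=\mu^2\bar\mu^2$ is an idempotent.
On its kernel $\mu=\bar\mu=0$, and $x$ commutes with $r$ and $s$.
\end{lemma}
\begin{proof}
The element $x$ commutes with
\[
  \tr_0(s\omega s)=\Omega^i_{jj}+z\Delta r^{-2}
  =w\nu+z\Delta+zw(\mu^2-\Delta)r^{-1}.
\]
Hence $\mu^2[r,x]=\Delta[r,x]$, where $[r,x]=rx-xr=[r^{-1},x]$.
Since $[r,x^{-1}]=-x^{-1}[r,x]x^{-1}$, the mirror image gives
$\bar\mu^2[r,x]=\Delta^{-1}[r,x]$.
Therefore $(1-E_{ij})[r,x]=0$.
Exchanging $i$ and $j$ and rotating, we also get $(1-E_{ij})[s,x]=0$.
Now $\tr_3([r,x]r^{-1})=z\mu$, so $(1-E_{ij})\mu=0$, and by the mirror image
$(1-E_{ij})\bar\mu=0$.
All the assertions follow.
\end{proof}

\section{Link invariants}
In this section we determine $\Sk$.
\par
The space $\Sk$ is the direct sum of the joint eigenspaces of the $E_{ij}$.
In the next two lemmas we work in one of them, and write $i\sim j$ if
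$E_{ij}=1$ there.
This relation is reflexive and symmetric, and $\mu_{ij}$ is invertible when
$i\sim j$.
\par
Let $\T_{ij}$ be the $\R$-span of the $(2,2)$-tangles with left ends labelled
$i$ and right ends labelled $j$.
For $S\in\T_{ij}$ and $T\in\T_{jk}$ define $S\star T\in\T_{ik}$ as follows.
Place $S$ to the left of $T$.
Join the top right end of $S$ to the bottom left end of $T$, and the top left
end of $T$ to the bottom right end of $S$, the first arc crossing over the
second.
Equivalently, $S\star T=\tr_3(\sigma_2ST\sigma_2^{-1})$ with $S$ on the
strands $1,2$ and $T$ on the strands $2,3$.
This product is associative, and $\sigma$ is a unit by the second Reidemeister
move.
Also
\[
  1\star T=(\tr_1T)\,1,\qquad T\star1=(\tr_2T)\,1,\qquad 1\star1=0,\qquad
  x_{ij}\star x_{jk}=\Omega^j_{ik},
\]
where $\tr_1$ and $\tr_2$ are the left and right closures.

\begin{lemma}\label{lem:band}
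Suppose that $i\sim j$.
\begin{enumerate}
\item Every element of $\T_{ij}$ is an $\R$-linear combination of $1$ and
$x_{ij}$.
\item $\Omega^i\bar\Omega^i=\Omega^j\bar\Omega^j$ round any trivial braid.
\end{enumerate}
Moreover $\bar\mu_{ij}=\mu_{ij}^{-1}$, and $\sim$ is an equivalence relation.
\end{lemma}
\begin{proof}
By \eqref{eq:loop} there are $\delta,\delta'\in\R$ with
\[
  x_{ji}\star x_{ij}=\gamma\sigma+\delta,\qquad
  x_{ij}\star x_{ji}=\gamma\sigma+\delta',
\]
where $\gamma=z_iz_j\mu_{ij}^2$ is invertible.
\par
(Proof of (1))
The element $J=\gamma^{-1}\sigma-\gamma^{-2}\delta$ is a $\star$-inverse of
$\gamma\sigma+\delta$.
So $T=(T\star J\star x_{ji})\star x_{ij}$ for $T\in\T_{ij}$.
The first factor lies in $\T_{ii}$, and so is a combination of $1$ and
$\sigma$ by Lemma~\ref{lem:fraction}.
\par
(Proof of (2))
Draw $T\in\T_{kk}$ on a vertical cylinder surrounding the braid, and join its
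right ends to its left ends round the cylinder by the rule defining $\star$.
Call the result $\Nk(T)$.
Rotating the cylinder shows that $\Nk(S\star T)=\Nk(T\star S)$.
Now $\Nk(\sigma)=\Omega^k\bar\Omega^k$, and $\Nk(1)=0$ because it contains a
split trivial circle.
Applying $\Nk$ to the two products displayed above gives (2).
\par
Round one strand labelled $k$, (2) says that
$\mu_{ik}\bar\mu_{ik}=\mu_{jk}\bar\mu_{jk}$.
So $E_{ik}=E_{jk}$, which proves transitivity, and $k=j$ gives
$\mu_{ij}\bar\mu_{ij}=1$.
\end{proof}

For any $i,j$ define an element of $\R$ of degree zero by
\[
  \eta_{ij}=(2\nu_{ij}\bar\mu_{ij}^2-z_iz_jE_{ij})/(c_ic_j).
\]
It vanishes if $i\not\sim j$.
If $i\sim j$ we put
\[
  X_{ij}=\mu_{ij}^{-1}x_{ij},\qquad
  e_{ij}=\nu_{ij}\mu_{ij}^{-2}=\tfrac12(z_iz_j+c_ic_j\eta_{ij}).
\]

\begin{lemma}\label{lem:constants}
Let $i\sim j\sim k$, where some labels may be equal.
Then
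\begin{gather}
  X_{ij}+X_{ij}^{-1}=e_{ij}=e_{ji},\label{eq:quadratic}\\
  X_{ij}\star X_{jk}=z_jX_{ik}+p_{ijk},\quad
  2p_{ijk}=z_ie_{jk}+z_ke_{ij}-z_je_{ik}-z_iz_jz_k,\label{eq:product}\\
  \eta_{ij}^2=1,\qquad \eta_{ij}\eta_{jk}=\eta_{ik}.\label{eq:signs}
\end{gather}
\end{lemma}
\begin{proof}
Note that $\tr_1X_{ij}^{\pm1}=\pm z_j$ and $\tr_2X_{ij}^{\pm1}=\pm z_i$.
\par
(Proof of \eqref{eq:quadratic})
By Lemma~\ref{lem:band} we can write $X_{ij}^{-1}=\alpha+\beta X_{ij}$.
Closing a strand gives $\beta=-1$.
Multiplying by $X_{ij}$ and closing the left strand gives $\alpha=e_{ij}$.
Conjugation by $\sigma$ shows that $e_{ij}=e_{ji}$.
We note that $e_{ij}$ is its own mirror image, and that $e_{ii}=z_i^2+2$.
\par
(Proof of \eqref{eq:product})
Write $X_{ij}\star X_{jk}=\beta X_{ik}+p_{ijk}$.
Closing the right strand gives $z_iz_j=\beta z_i$, and conjugation by $\sigma$
gives $p_{ijk}=p_{kji}$.
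By \eqref{eq:loop},
$X_{jk}\star X_{kj}=z_jz_k\sigma+z_j(e_{jk}-z_jz_k)$.
The two bracketings of $X_{ij}\star X_{jk}\star X_{kj}$ therefore give
\[
  z_jz_kX_{ij}+z_j(p_{ikj}+p_{ijk})=z_jz_kX_{ij}+z_iz_j(e_{jk}-z_jz_k).
\]
So $p_{ijk}+p_{ikj}=z_i(e_{jk}-z_jz_k)$, and the formula follows from
\[
  2p_{ijk}=(p_{ijk}+p_{ikj})+(p_{kji}+p_{kij})-(p_{jik}+p_{jki}).
\]
\par
(Proof of \eqref{eq:signs})
The mirror image of $p=p_{ijk}$ is $-p$, so
\[
  -\Omega^j_{ik}\bar\Omega^j_{ik}=(p+z_jX_{ik})(p+z_jX_{ik}^{-1})
  =p^2+z_je_{ik}p+z_j^2.
\]
By Lemma~\ref{lem:band} this does not change if $j$ is replaced by $i$, and
$p_{iik}=z_k$.
Thus the element
\[
  u=2p+z_je_{ik}=\tfrac12c_j(z_ic_k\eta_{jk}+z_kc_i\eta_{ij})
\]
satisfies
\begin{equation}\label{eq:u}
  u^2=z_j^2(e_{ik}^2-4)+4(z_i^2+z_k^2+z_iz_ke_{ik}).
\end{equation}
For $k=i$ this reads $z_i^2c_i^2c_j^2\eta_{ij}^2=z_i^2c_i^2c_j^2$, so
$\eta_{ij}^2=1$.
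For general $k$, the equality $\eta_{ik}^2=1$ is equivalent to
$z_i^2+z_k^2+z_iz_ke_{ik}=e_{ik}^2-4$.
So \eqref{eq:u} becomes $u^2=c_j^2(e_{ik}^2-4)$, that is,
\[
  (z_ic_k\eta_{jk}+z_kc_i\eta_{ij})^2=(z_iz_k+c_ic_k\eta_{ik})^2-16.
\]
Since $(c_i^2-z_i^2)(c_k^2-z_k^2)=16$, only the cross terms survive, and they
give $\eta_{ij}\eta_{jk}=\eta_{ik}$.
\end{proof}

\begin{definition}
A {\em signed partition} $\Pi$ is a partition of $\{1,\dots,n\}$ into blocks,
together with signs $\epsilon_1,\dots,\epsilon_n$ such that the least element
of each block is positive.
Put $\Pi_{ij}=\epsilon_i\epsilon_j$ if $i,j$ lie in one block, and
$\Pi_{ij}=0$ otherwise.
For a full link $L$ and a block $B$, let $L_B$ be the sublink with labels in
$B$, and let $L_B^\epsilon$ be $L_B$ with the components of negative labels
reversed.
We define
\[
  \nabla_\Pi(L)=\prod_B\nabla(L_B^\epsilon).
\]
\end{definition}

For $n=1,2,3,4$ there are $1,3,11,49$ signed partitions.
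By Lemmas~\ref{lem:band} and \ref{lem:constants},
\[
  \Sk=\bigoplus_\Pi\Sk_\Pi,
\]
where each $\eta_{ij}$ acts on $\Sk_\Pi$ as $\Pi_{ij}$.
The projection $\pi_\Pi$ onto $\Sk_\Pi$ is a polynomial in the $\eta_{ij}$
with rational coefficients, and so preserves the grading.
On $\Sk_\Pi$ the $e_{ij}$ and $p_{ijk}$ are scalars.
Let $U$ be the algebra of Laurent polynomials over $K$ in the $\mu_{ij}$,
where $i<j$ lie in a common block of $\Pi$.
The proof of the next lemma is modelled on the recursion in
\cite[Theorem~4.5]{HM}.

\begin{lemma}\label{lem:evaluate}
A $(1,1)$-tangle whose labels all lie in one block of $\Pi$ acts on $\Sk_\Pi$
as an element of $U$.
\end{lemma}
\begin{proof}
Let $j$ be the label of the open strand.
If there is no other label, the usual resolution by \eqref{C1} reduces the
tangle to a scalar.
So it is enough to eliminate a label $i\ne j$, with coefficients in $U$ and
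without introducing new labels.
\par
Resolving crossings of label $i$ by \eqref{C1}, we may assume that the
components labelled $i$, taken by themselves, form a trivial link.
They bound disjoint discs, transverse to the other strands.
We remove these components one at a time, working near one disc $D$.
In each tangle below the leftmost strand is a part of $\partial D$.
We draw it straight, with $D$ as the half plane to its left.
\par
Join a point where a strand pierces $D$ to $\partial D$ by an arc in $D$.
A neighbourhood of the arc is a tangle $x_{ik}^{\pm1}$.
By \eqref{eq:quadratic} and \eqref{eq:product} this is a $U$-linear
combination of $1$ and $\Omega^j_{ik}$.
So we may assume that all the piercings are positive and have label $j$.
\par
If there are at least two, take a subdisc of $D$ which contains exactly two of
them and meets $\partial D$ in an arc.
Its neighbourhood is the tangle $\omega=xrxr^{-1}$.
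Since $(r+r^{-1})^2=c_j^2\ne0$, Proposition~\ref{prop:three} and
\eqref{eq:quadratic} express $\omega$ as a $U$-linear combination of braids
$r^a$ and $r^axr^b$.
These have no piercing and one positive piercing respectively.
Repeating this, we arrive at tangles in which $\partial D$ is a split trivial
circle or a meridian.
It can then be removed with the factor $0$ or $z_j\mu_{ij}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $L,L'$ be full links such that $\ell(L)=\ell(L')$ and $L_B$ is isotopic to
$L'_B$ for every block $B$ of $\Pi$.
Then $\pi_\Pi L=\pi_\Pi L'$.
\end{lemma}
\begin{proof}
Let $i,j$ lie in different blocks.
By Lemma~\ref{lem:idempotent} we have $gxg^{-1}=x$ on $\Sk_\Pi$.
Conjugating, we get $\sigma_0^2\sigma_2^{-2}=1$ on strands labelled $i,j,i,j$.
Two disjoint balls, each meeting a link in a trivial $(2,2)$-tangle, can be
brought side by side.
So inserting $x_{ij}$ in one and $x_{ij}^{-1}$ in the other has no effect in
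$\Sk_\Pi$.
\par
Both $L$ and $L'$ can be turned into the split union of the $L_B$ by crossing
changes between different blocks.
Hence $L'$ is obtained from $L$ by such changes, and by general position they
can be made simultaneously in disjoint balls.
Each inserts some $x_{ij}^{\pm1}$, and they cancel in pairs because
$\ell(L)=\ell(L')$.
\end{proof}

\begin{theorem}\label{thm:links}
A $K$-valued invariant $F$ of full links satisfies \eqref{C1} if and only if
\[
  F(L)=\sum_\Pi f_\Pi(\ell(L))\,\nabla_\Pi(L)
\]
for some functions $f_\Pi\colon\ZZ^N\to K$.
These functions are unique, and the term indexed by $\Pi$ is $F\circ\pi_\Pi$.
\end{theorem}
\begin{proof}
Clearly every such sum satisfies \eqref{C1}.
By (M) and the vanishing on split links, composition with $\mu_{ij}$ or
$\bar\mu_{ij}$ multiplies $\nabla_\Pi$ by $\Pi_{ij}$.
If $\Pi_{ij}=\epsilon\ne0$, then by \eqref{C2} or \eqref{C2'} composition with
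$\nu_{ij}$ multiplies it by
\[
  \epsilon(q_iq_j^\epsilon+q_i^{-1}q_j^{-\epsilon})
  =\tfrac12(z_iz_j+\epsilon c_ic_j).
\]
So $\nabla_\Pi\circ\eta_{ij}=\Pi_{ij}\nabla_\Pi$ in all cases, and
$\nabla_\Pi$ vanishes on the summands other than $\Sk_\Pi$.
\par
Fix $\Pi$ and $m\in\ZZ^N$.
We construct a full link $H=H_{\Pi,m}$ with $\ell(H)=m$.
For each block $B$ start with an unknot labelled $\min B$.
Add positive or negative meridians successively, until the labels are exactly
those of $B$ and their linking numbers are as prescribed.
Then adjust the remaining linking numbers by crossing changes between the
blocks.
By (M) and (O) we have $\nabla_\Pi(H)\ne0$.
It remains to show that $\pi_\Pi H$ spans the part of $\Sk_\Pi$ of degree $m$.
\par
Let $\ell(L)=m$.
Cut each $L_B$ open on a component labelled $\min B$, and let $\theta(L)\in\R$
be the product of the resulting $(1,1)$-tangles.
Define $\theta(H)$ likewise, cutting the initial unknots.
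On $\Sk_\Pi$, $\theta(L)$ acts as an element of $U$ by
Lemma~\ref{lem:evaluate}, and $\theta(H)$ acts as a nonzero monomial.
The elements $\theta(H)L$ and $\theta(L)H$ are represented by links with the
same linking numbers and the same sublinks $L_B\#H_B$.
So Lemma~\ref{lem:blocks} gives $\pi_\Pi L\in U\pi_\Pi H$.
Since $\mu_{ij}$ has degree $1_{ij}$, taking the part of degree $m$ shows that
$\pi_\Pi L\in K\pi_\Pi H$.
\end{proof}

\begin{corollary}\label{cor:links}
Let $q_1,\dots,q_n$ be independent indeterminates.
\begin{enumerate}
\item An invariant of full links which satisfies \eqref{C1}, \eqref{C2} and
\eqref{C2'} is a constant multiple of $\nabla$.
\item The only invariant of labelled links which satisfies \eqref{C1},
\eqref{C2}, {\rm(M)} and {\rm(O)} is $\nabla$.
\end{enumerate}
\end{corollary}
\begin{proof}
A local relation satisfied by $F$ is also satisfied by $F\circ\rho$ for
$\rho\in\R$.
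So on full links we may treat each nonzero term $F=f(\ell)\nabla_\Pi$
separately.
\par
(Proof of (1))
Suppose that $i,j$ lie in different blocks.
Applied to $H_{\Pi,m}$, the identities \eqref{C2} and \eqref{C2'} express
$f(m+1_{ij})+f(m-1_{ij})$ as two different multiples of $f(m)$, so $f=0$.
Thus there is only one block.
Put $e=q_iq_j+q_i^{-1}q_j^{-1}$.
Closing a strand in \eqref{C2}, and in its product with $\sigma^2$, shows that
$F$ is annihilated by $\mu_{ij}-\mu_{ij}^{-1}$ and by
$e_{ij}\mu_{ij}^2-e\mu_{ij}$.
Hence $e_{ij}^2=e^2$, which forces $\Pi_{ij}=1$, and then $F\circ\mu_{ij}=F$.
So $\nabla_\Pi=\nabla$ and $f$ is constant.
\par
(Proof of (2))
We apply the theorem to each nonempty set of labels.
By (M) we have $F\circ\mu_{ij}=F$, so there is only one block.
The rest of the proof of (1) did not use \eqref{C2'}, so $F$ is a constant
multiple of $\nabla$.
The constant is $1$, as we see from an unknot with meridians.
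\end{proof}

\begin{remark}
The existence of $2^{n-1}$ solutions with one block reflects the known
decomposition of $\nabla$ into $2^{n-1}$ polynomials in the $z_i$; see
\cite{Ki} for $n=2$ and \cite{Me} in general.
For $n\ge2$ these solutions, multiplied by $\prod_{i<j}\Pi_{ij}^{\ell_{ij}}$,
show that \eqref{C2} cannot be omitted from (2).
\end{remark}

\section{Weight systems}
In this section we carry Theorem~\ref{thm:links} over to chord diagrams.

\begin{definition}
Let $D$ be a full chord diagram and $\Pi$ a signed partition.
Put $W_\Pi(D)=0$ if some chord joins different blocks, and otherwise
\[
  W_\Pi(D)=(-1)^b\prod_BW_n(D_B^\epsilon).
\]
Here $D_B^\epsilon$ is defined as for links, and $b$ is the number of chords
joining labels of opposite signs.
For $\varphi\colon\ZZ_{\ge0}^N\to K$ put
\[
  (\varphi*W_\Pi)(D)=\sum_C\varphi(a(C))\,W_\Pi(D\setminus C).
\]
The sum is over all sets $C$ of chords each of which joins two different
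labels, and $a(C)_{ij}$ is the number of chords in $C$ joining $i$ and $j$.
\end{definition}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The weight systems on full chord diagrams which satisfy {\rm(W1)} are exactly
the sums
\[
  \sum_\Pi\varphi_\Pi*W_\Pi,
\]
where the $\varphi_\Pi\colon\ZZ_{\ge0}^N\to K$ are arbitrary functions.
A weight system determines the $\varphi_\Pi$ uniquely.
\end{theorem}
\begin{proof}
We use Theorem~\ref{thm:links} over $K((\hbar))$ with
$q_i=\exp(\hbar h_i/2)$.
Then $z_i/\hbar$ and $c_i$ are units of $K[[\hbar]]$.
Let $\V$ be the $K[[\hbar]]$-module of regular invariants of full links which
satisfy \eqref{C1}.
Their symbols satisfy (W1).
Conversely, let $W$ be a weight system satisfying (W1), and let $Z_d$ be the
part of $Z$ with $d$ chords.
Then $\sum_d\hbar^d\,W\circ Z_d$ is regular with symbol $W$.
It lies in $\V$ because
\[
  P(e^{\hbar h_iP/2}-e^{-\hbar h_iP/2})=z_i.
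\]
So we have to find the symbols of the elements of $\V$.
\par
Let $G_\Pi=\hbar^k\nabla_\Pi$, where $k$ is the number of blocks of $\Pi$.
Reversing one strand at a double point changes its sign, so $G_\Pi$ is regular
with symbol $W_\Pi$.
For a function $f$ on $\ZZ^N$ put $\partial_{ij}f(m)=f(m+1_{ij})-f(m)$.
Using multi-index notation, we claim that $\sum_\Pi f_\Pi(\ell)G_\Pi$ lies in
$\V$ if and only if
\begin{equation}\label{eq:differences}
  \partial^af_\Pi(m)\in\hbar^{|a|}K[[\hbar]]
  \quad\text{for all $\Pi$, $a$ and $m$.}
\end{equation}
\par
Condition \eqref{eq:differences} says that each $f_\Pi(\ell)$ is regular, so it
is sufficient.
For the converse, note that $x-1$ and $1-x^{-1}$ are tangles with one double
point, and that
\[
  z_j\mu=\tr_1(x-1),\qquad z_j\bar\mu=\tr_1(1-x^{-1}),\qquad
  z_j(\nu-2\mu)=\tr_1\bigl((x-1)^2\bigr).
\]
Hence composition with $\mu$ or $\bar\mu$ preserves $\V$, and composition with
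$\nu-2\mu$ takes $\V$ into $\hbar\V$.
So the $\eta_{ij}$ and the $\pi_\Pi$ preserve $\V$, and it is enough to
consider one term $F=f(\ell)G_\Pi\in\V$.
\par
First we show that $f$ has values in $K[[\hbar]]$.
If $d$ meridians were used to construct $H=H_{\Pi,m}$, then $G_\Pi(H)$ is
$\hbar^d$ times a unit.
In each of the $d$ clasps turn one crossing into a double point.
In every resolution other than $H$ the sublink of some block is split.
So the value of $F$ on this singular link is $\pm f(m)G_\Pi(H)$, and
$f(m)\in K[[\hbar]]$ by regularity.
\par
Next we show that $F'=(\partial_{ij}f)(\ell)G_\Pi$ lies in $\hbar\V$.
If $\Pi_{ij}=0$, then $F'(L)$ is the value of $F$ on $L$ with $x_{ij}-1$
inserted, which has one more double point.
If $\Pi_{ij}=\epsilon\ne0$, then $F'=F\circ(\epsilon\mu-1)$.
On $\Sk_\Pi$ we have $(\nu-2\mu)\bar\mu=e_{ij}\mu-2$, and
$e_{ij}\equiv2\epsilon\pmod\hbar$.
So $F'\in\hbar\V$ in this case too.
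Induction on $|a|$ now proves \eqref{eq:differences}.
\par
Under \eqref{eq:differences} the coefficient $\varphi_\Pi(a)$ of $\hbar^{|a|}$
in $\partial^af_\Pi(m)$ does not depend on $m$.
By the product rule the symbol of $\sum f_\Pi(\ell)G_\Pi$ is
$\sum\varphi_\Pi*W_\Pi$.
Any functions $\varphi_\Pi$ occur in this way, since we may take
\[
  f_\Pi(m)=\sum_a\varphi_\Pi(a)\hbar^{|a|}\prod_{i<j}\binom{m_{ij}}{a_{ij}}.
\]
Finally, if the symbol is zero, then the invariant lies in $\hbar\V$.
So the functions $f_\Pi/\hbar$ satisfy \eqref{eq:differences}, and all the
$\varphi_\Pi$ vanish.
\end{proof}

\begin{corollary}\label{cor:weight}
The only weight system which satisfies {\rm(W1)--(W4)} is $W_n$.
\end{corollary}
\begin{proof}
Let $W$ be such a weight system.
Treating each set of labels separately, we may consider only full diagrams and
write $W=\sum\varphi_\Pi*W_\Pi$.
Let $i\ne j$, and attach a circle labelled $j$ to an arc labelled $i$ of a full
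diagram $D$.
The terms of $\varphi*W_\Pi$ in which the new circle loses all its chords
vanish.
\par
If one chord is used, $\varphi*W_\Pi$ is therefore multiplied by
$\Pi_{ij}h_i$.
By (W2) and the uniqueness in the theorem, $\varphi_\Pi=0$ unless every
$\Pi_{ij}$ is $1$.
So $W=\varphi*W_n$.
If two chords are used as in (W4), the value is $2h_i(\varphi'*W_n)(D)$, where
$\varphi'(a)=\varphi(a+1_{ij})$.
Hence $\varphi'=0$ for all $i\ne j$, and $W=\varphi(0)W_n$.
Evaluating a chain of circles by (W2) and (W3) gives $\varphi(0)=1$.
\end{proof}

\begin{remark}
For $n\ge2$ the axiom (W4) cannot be omitted, since $\varphi*W_n$ satisfies
(W1)--(W3) whenever $\varphi(0)=1$.
Note also that we use the 4-term relation, which is a part of the definition
of a weight system.
In \cite[Section~5]{HM} it is shown to follow from the relation on three arcs.
\end{remark}

\section{Two questions and a problem}
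In this section we settle two earlier questions and pose a new one.
\par
Let $A$, $B$, $C$ be the chords joining the arcs $1,2$, the arcs $2,3$ and the
arcs $1,3$ of three parallel arcs labelled $i,j,k$.
In \cite[Problem~5.2]{HM} it is proposed to look for new link invariants by
replacing the relation on three arcs with
\begin{equation}\label{eq:five}
  \alpha(BC-CA)+\beta(AB+BA)+\gamma=0.
\end{equation}
Here the coefficients depend on the labels, $\alpha$ is never zero and is
symmetric in $i$ and $k$, and $\beta$ and $\gamma$ are antisymmetric in $i$
and $k$.
This gives nothing new.

\begin{proposition}
A function of chord diagrams which satisfies \eqref{eq:five} and the other four
axioms of \cite{HM} is equal to $W_n$.
\end{proposition}
\begin{proof}
It is a weight system by \cite[Section~5]{HM}.
Put $k=j$, and let $P$ transpose the arcs $2,3$, so that $B=h_jP$ and $C=PAP$.
Multiplying \eqref{eq:five} by $P$ on the left and closing the third arc, we
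get
\[
  \alpha(h_ih_j-A^2)+\beta h_ih_j+\gamma=0.
\]
So $A^2$ is a scalar, and closing the second arc gives (W4).
Now apply Corollary~\ref{cor:weight}.
\end{proof}

B.~Jiang's axioms for $\nabla$ are \eqref{C2}, (M), the vanishing on a link to
which a split unknot has been added, the value on the Hopf link, and his
six-term relation.
He asked \cite[Section~2]{Ji} whether the last can be replaced by Conway's
third identity
\begin{equation}\tag{C3}\label{C3}
  \sigma_1\sigma_2^{-1}\sigma_1+\sigma_2^{-1}\sigma_1\sigma_2^{-1}
  =\sigma_2\sigma_1^{-1}\sigma_2+\sigma_1^{-1}\sigma_2\sigma_1^{-1}.
\end{equation}
The answer is no, even if finitely many further initial values are given.
In particular \eqref{C1} cannot be omitted from Corollary~\ref{cor:links}(2).

\begin{proposition}
Let the $q_i$ be indeterminates.
For every $k\ge3$ there is a nonzero invariant which satisfies \eqref{C2},
\eqref{C3} and {\rm(M)}, and which vanishes on links with a split unknot and on
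links with fewer than $k$ components.
\end{proposition}
\begin{proof}
Sum over the partitions of the components of $L$ into $k$ nonempty sublinks
$L_1,\dots,L_k$:
\[
  F_k(L)=\sum\nabla(L_1)\cdots\nabla(L_k)
  \prod_{a<b}(\lambda_{ab}-\lambda_{ab}^{-1}).
\]
Here $\lambda_{ab}$ is the product of $(q_iq_j)^l$ over all pairs of a
component of $L_a$ and a component of $L_b$, where $i,j$ are their labels and
$l$ is their linking number.
On the $k$-component Hopf link there is only one term, and it is not zero.
\par
Each term satisfies \eqref{C2} and \eqref{C3}.
This is clear if all the strands involved lie in one $L_a$.
Otherwise, in \eqref{C2} the twists only multiply one $\lambda_{ab}$ by
$(q_iq_j)^{\pm1}$, and the identity follows.
In \eqref{C3} the corresponding braids on the two sides agree once any strand
is deleted, so they give equal terms.
\par
Consider a split unknot or a meridian of another component.
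If it forms an $L_a$ by itself, then some $\lambda_{ab}$ is $1$ because
$k\ge3$, and the term vanishes.
If it is split from the rest of its $L_a$, the term vanishes too.
In the remaining terms it is a meridian lying in the same $L_a$ as the
component it encircles, and these terms give (M).
\end{proof}

Our proofs divide by $z_i$ and $c_i$.
The first is unavoidable, because for $z_1=\dots=z_n=0$ the identity
\eqref{C1} only expresses invariance under crossing changes between equal
labels.
We have not determined what happens when some $c_i$ vanishes.

\begin{problem}
Describe the module spanned over $\ZZ[z_1,\dots,z_n]$ by the full links modulo
\eqref{C1}.
By Theorem~\ref{thm:links} its rank in each degree is the number of signed
partitions.
What is its torsion?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ar} J.~Archibald,
{\em The weight system of the multivariable Alexander polynomial},
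arXiv:0710.4885.
\bibitem{BN} D.~Bar-Natan,
{\em On the Vassiliev knot invariants},
Topology {\bf34} (1995), 423--472.
\bibitem{Co} J.H.~Conway,
{\em An enumeration of knots and links, and some of their algebraic
properties}, Computational Problems in Abstract Algebra, Pergamon, Oxford,
1970, pp.~329--358.
\bibitem{GZ} P.M.~Gilmer and J.K.~Zhong,
{\em The Homflypt skein module of a connected sum of 3-manifolds},
Algebr. Geom. Topol. {\bf1} (2001), 605--625.
\bibitem{Ha} R.~Hartley,
{\em The Conway potential function for links},
Comment. Math. Helv. {\bf58} (1983), 365--378.
\bibitem{HK} J.~Hoste and M.E.~Kidwell,
{\em Dichromatic link invariants},
Trans. Amer. Math. Soc. {\bf321} (1990), 197--229.
\bibitem{Ji} B.~Jiang,
{\em On Conway's potential function for colored links},
Acta Math. Sin. (Engl. Ser.) {\bf32} (2016), 25--39; arXiv:1407.3081.
\bibitem{Ki} M.E.~Kidwell,
{\em On the two-variable Conway potential function},
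Proc. Amer. Math. Soc. {\bf98} (1986), 485--494.
\bibitem{Ko} M.~Kontsevich,
{\em Vassiliev's knot invariants},
Adv. Soviet Math. {\bf16}, Part 2 (1993), 137--150.
\bibitem{LM} T.Q.T.~Le and J.~Murakami,
{\em The universal Vassiliev--Kontsevich invariant for framed oriented links},
Compositio Math. {\bf102} (1996), 41--64.
\bibitem{Li} J.~Lieberum,
{\em The Drinfeld associator of ${\rm gl}(1|1)$},
arXiv:math/0204346.
\bibitem{Me} S.A.~Melikhov,
{\em Two-variable Conway polynomial and Cochran's derived invariants},
arXiv:math/0312007.
\bibitem{HM} H.~Murakami,
{\em A weight system derived from the multivariable Conway potential function},
J. London Math. Soc. (2) {\bf59} (1999), 698--714; arXiv:math/9903108.
\bibitem{JM} J.~Murakami,
{\em A state model for the multi-variable Alexander polynomial},
Pacific J. Math. {\bf157} (1993), 109--135.
\bibitem{Na} Y.~Nakanishi,
{\em Three-variable Conway potential function of links},
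Tokyo J. Math. {\bf13} (1990), 163--177.
\bibitem{Tu} V.G.~Turaev,
{\em Reidemeister torsion in knot theory},
Russian Math. Surveys {\bf41} (1986), no.~1, 119--182.
\end{thebibliography}
\end{document}
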